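\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algthm}[theorem]{Algebraic theorem}
\newtheorem{geothm}[theorem]{Geometric theorem}
\newtheorem{fundprop}[theorem]{Fundamental proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fj}{\mathfrak j}
\newcommand{\isom}{\mathfrak{isom}(M)}
\newcommand{\aff}{\mathfrak{aff}}
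\newcommand{\sltwo}{\mathfrak{sl}(2,\R)}
\newcommand{\PSL}{PSL(2,\R)}
\newcommand{\SLt}{\widetilde{SL}(2,\R)}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{On homogeneous spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zeghib's description of homogeneous Lorentz manifolds of finite volume. It includes the Adams--Stuck--Zeghib classification, up to local isomorphism, of the Lie groups acting isometrically on Lorentz manifolds of finite volume.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous Riemannian manifold of finite volume has a compact isometry group. For a Lorentz metric, of signature $(-,+,\dots,+)$, even the identity component of the isometry group can be non-compact. Zeghib \cite{Ze} showed that two families of groups account for this phenomenon. Our aim is to derive his theorem from the fact that a Killing field which is timelike at one point has a compact centralizer. All manifolds are connected.

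\subsection{Examples}

\subsubsection{The semisimple case}
The Killing form of $\sltwo$ is Lorentzian. Dividing a covering group of $\PSL$ by a lattice therefore gives a homogeneous Lorentz manifold of finite volume.

\subsubsection{The solvable case}
Given positive integers $\lambda_1,\dots,\lambda_d$, the \emph{twisted Heisenberg algebra} has basis $T,Z,X_j,Y_j$ ($1\le j\le d$) and non-zero brackets
\[
[X_j,Y_j]=Z,\qquad [T,X_j]=\lambda_jY_j,\qquad [T,Y_j]=-\lambda_jX_j .
\]
The vectors $Z,X_j,Y_j$ span the Heisenberg algebra. Let $He_d$ be the simply connected Heisenberg group divided by a lattice of its centre.

\begin{definition}
A \emph{twisted Heisenberg group} is a semidirect product $S^1\ltimes He_d$ with the above Lie algebra, the factor $S^1$ being generated by $T$.
\end{definition}

The products $\langle T,Z\rangle=1$ and $\langle X_j,X_j\rangle=\langle Y_j,Y_j\rangle=1/\lambda_j$, all others being zero, define a bi-invariant Lorentz metric. Lattices of $He_d$ give compact quotients \cite{MR}.

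\subsection{Classification}

After the work of Zimmer \cite{Zim} and Gromov \cite{Gro}, the Lie algebras of isometry groups were determined by Adams and Stuck \cite{AS} for compact manifolds, and by Zeghib \cite{Ze} for manifolds of finite volume. G\"unther \cite{Gu} wrote a detailed and corrected account. Baues, Globke and Zeghib \cite{BGZ} recovered the Lie algebras of the homogeneous case from their theory of nil-invariant forms. The main theorem of \cite{Ze} and its geometric refinement are as follows.

\begin{theorem}\label{main}
Let $M$ be a homogeneous Lorentz manifold of finite volume such that $G=\Isom^0(M)$ is not compact. Then $G=SK$, where $S$ and $K$ are commuting connected normal subgroups, $K$ is compact, and one of the following holds.
\begin{enumerate}
\item[(i)] $S$ is a covering group of $\PSL$. The covering is finite if and only if $S$ is closed in $G$, and this is always so when $M$ is compact.
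\item[(ii)] $S$ is a twisted Heisenberg group, $S$ is closed in $G$, and $M$ is compact.
\end{enumerate}
The Lie algebra of $S$ is a direct factor of the algebra of all Killing fields, and $S$ acts locally freely.
\end{theorem}

\begin{theorem}[Classification]\label{class}
In the two cases above there is a compact homogeneous Riemannian manifold $L$ with the following properties.
\begin{enumerate}
\item[(i)] $M$ is isometrically covered by the metric product $\SLt\times L$, where the first factor carries a positive multiple of the Killing form.
\item[(ii)] The central circle $S^1=\exp\R Z$ of $S$ acts isometrically and locally freely on $L$, and $M$ is isometrically covered by $\widetilde M=S\times_{S^1}L$. The metric of $\widetilde M$ is projected from the product metric on $TS\oplus\cO$, where $S$ carries a bi-invariant Lorentz metric and $\cO\subset TL$ is orthogonal to the circle orbits.

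Moreover $M=\widetilde M/\Gamma$, where $\Gamma$ is the graph of a homomorphism $\rho$ from a cocompact lattice $\Gamma_0\subset S$ to the group $\Isom_{S^1}(L)$ of isometries commuting with the circle. The centralizer of $\rho(\Gamma_0)$ in that group is transitive on $L$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{adjust}
These are Th\'eor\`emes 1.6 and 1.7 of \cite{Ze}, with two corrections to the printed wording. First, hypothesis and conclusion concern $\Isom^0(M)$ rather than $\Isom(M)$, as they do in the original proof. Second, for non-compact $M$ the covering in (i) can be infinite. Section~\ref{examples} shows that the statements are false without these corrections.

G\"unther \cite{Gu} noticed that the original argument shows the centre of $S$ to be compact only when $S$ is known to be closed. We prove it for every compact homogeneous $M$ in \S\ref{centre}.
\end{remark}

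\subsection{Ingredients of the proof}

Let $M$ be any Lorentz manifold of finite volume. We view the elements of $\isom$, the Lie algebra of $\Isom(M)$, as complete Killing fields, and we put
\[
q_x(X,Y)=\langle X(x),Y(x)\rangle,\qquad
\Omega=\{T\in\isom:\ q_x(T,T)<0\text{ for some }x\in M\}.
\]
The set $\Omega$ is open. A field $X$ is \emph{null} if $q_x(X,X)=0$ for all $x$. It is \emph{elliptic} if $\ad X$ is semisimple with purely imaginary eigenvalues.

\begin{fundprop}\label{fund}\leavevmode
\begin{enumerate}
\item[(a)] The centralizer in $\Isom(M)$ of any $T\in\Omega$ is compact. In particular every $X\in\isom$ commuting with $T$ is elliptic.
\item[(b)] There is an invariant symmetric bilinear form $\kappa$ on $\isom$ with the following property. On any subspace disjoint from $\Omega$, the form $\kappa$ is positive semidefinite, and its kernel has dimension at most $1$ and consists of null fields. In particular $\kappa(T,T)<0$ implies $T\in\Omega$.
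\item[(c)] If $X$ lies in a subalgebra $\fg$ and $\ad X$ is nilpotent on $\fg$, then $\ad X$ is skew-symmetric on $\fg$ for every $q_x$.
\end{enumerate}
\end{fundprop}

These ingredients are essentially known, and Section~\ref{sec:fund} proves them from scratch. Part (a) is a variant of Zeghib's precompactness of somewhere timelike Killing flows. The form $\kappa$ is his $L^2$ form \cite{Ze}, with a weight to ensure convergence. Part (c) is the invariance property used in \cite{AS,BGZ}.

The simplification lies in two later choices.

The first is to take an element $T$ of $\Omega$ \emph{inside the radical}. Then $\fg=\ker\ad T\oplus[T,\fg]$, where the first summand is compact and the second lies in the nilradical. The twisted Heisenberg ideal can be read off at once. This replaces the successive study of nilradical, radical and Levi factor in \cite{Ze,Gu}, and the structure theory of \cite{BGZ}.

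The second is to take for $L$ an \emph{orbit of the compact centralizer} of $S$. There is then no distribution to integrate, and $M$ is an explicit quotient of $S\times L$. We use no algebraic groups and no invariant measures on singular strata, so compact and non-compact manifolds are treated together.

\subsection{An algebraic result}

The next two theorems do not assume homogeneity. We write $\aff$ for the non-abelian Lie algebra of dimension $2$.

\begin{algthm}\label{alg}
Every subalgebra $\fg\subset\isom$ is a $\kappa$-orthogonal direct sum of ideals $\fk\oplus\fa\oplus\fs$, with $\fk$ compact semisimple, $\fa$ abelian, and $\fs$ one of the following:
\begin{enumerate}
\item[(i)] zero;
\item[(ii)] $\aff$ or a Heisenberg algebra, on which $\kappa$ is positive semidefinite with kernel $[\fs,\fs]$;
\item[(iii)] $\sltwo$ or a twisted Heisenberg algebra, on which $\kappa$ is Lorentzian.
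\end{enumerate}
If $\fs\neq0$, then $\kappa$ is positive definite on $\fk\oplus\fa$.
\end{algthm}

\subsection{A geometric result}

\begin{geothm}\label{geo}
Keep the notation of Theorem~\ref{alg}.
\begin{enumerate}
\item[(1)] In cases \textup{(i)} and \textup{(ii)}, if $\fg$ is the Lie algebra of a closed connected non-compact subgroup, then $\fg\cap\Omega=\emptyset$. The kernel of $\kappa|_\fg$ then has dimension at most $1$ and consists of null fields with geodesic orbits.
\item[(2)] In case \textup{(iii)}, $q_x|_\fs$ is an $\ad\fs$-invariant Lorentz form for every $x\in M$. In particular $\fs$ acts locally freely, with Lorentzian orbits.
\end{enumerate}
\end{geothm}

\section{The fundamental proposition}\label{sec:fund}

\begin{lemma}\label{proper}
A Lie group acting properly on a manifold, possibly disconnected, and preserving a non-zero finite Borel measure is compact.
\end{lemma}

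\begin{proof}
Otherwise a compact set of positive measure would have infinitely many pairwise disjoint translates.
\end{proof}

The next lemma is in \cite{BEM}. We use it for (b) in the same way as \cite{PZ}.

\begin{lemma}\label{null}
A null Killing field that vanishes at a point is zero.
\end{lemma}

\begin{proof}
In normal coordinates at a zero $x$, the field is $v\mapsto Av$ with $A$ skew-symmetric. Its squared length at $tv$ is $t^2\langle Av,Av\rangle_x+o(t^2)$. Hence the image of $A$ is totally isotropic, so it has dimension at most $1$. A skew-symmetric map has even rank, so $A=0$ and the Killing field is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fund}]
(a) Recall that $\Isom(M)$ is a Lie group acting properly on the bundle of orthonormal frames \cite[Ch.~I]{Ko}. Over the open set where $T$ is timelike, consider the frames with first vector $T/\sqrt{-\langle T,T\rangle}$. They form a principal $O(\dim M-1)$-bundle. The volume of the base and the Haar measure of the fibres give it a finite measure. The centralizer of $T$ is closed and preserves this bundle and its measure, so Lemma~\ref{proper} applies.

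(b) Let $Q$ be the vector space spanned by the forms $q_x$, and let $m=\dim Q$. Through the adjoint representation, $\Isom(M)$ acts linearly on $Q$, with $g\cdot q_x=q_{gx}$. Let $B$ be the closure of its image in $GL(Q)$. Push the volume of $M^m$ forward by $(x_1,\dots,x_m)\mapsto(q_{x_1},\dots,q_{x_m})$, and restrict it to the open set of bases of $Q$. This measure is finite, non-zero and $B$-invariant. Since $GL(Q)$ acts properly on the set of bases, $B$ is compact by Lemma~\ref{proper}. (This is a linear version of Furstenberg's lemma.)

Choose a $B$-invariant norm on $Q$ and put
\[
\kappa=\int_M\frac{q_x}{1+\|q_x\|}\,dx .
\]
The integral converges and is invariant. If a subspace $P$ misses $\Omega$, the integrand is positive semidefinite on $P$. So is $\kappa$, and its kernel $P_0$ in $P$ consists of null fields. By Lemma~\ref{null}, evaluation at any point embeds $P_0$ as a totally isotropic subspace of a Lorentz space. Hence $\dim P_0\le1$.

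(c) For $Y,W\in\fg$, the function $t\mapsto q_x(e^{t\ad X}Y,e^{t\ad X}W)$ is a polynomial. It is bounded because $B$ is compact, so it is constant.
\end{proof}

From now on (a), (b) and (c) refer to Proposition~\ref{fund}.

\section{Proof of the algebraic theorem}\label{sec:alg}

Let $\fr$ be the radical of $\fg$ and $\fn$ its nilradical. We use Levi's theorem, the inclusion $[\fg,\fr]\subset\fn$, and the following standard fact.

\begin{fact}\label{definite}
A Lie algebra with an invariant positive definite form is the orthogonal direct sum of its centre and a compact semisimple ideal.
\end{fact}

\subsection{The case where $\fg$ meets $\Omega$ and $\fn$ is central}\label{reductive}

Here $[\fr,[\fr,\fr]]=0$, so $\fr=\fn$ and $\fg$ is reductive. Its centre and its simple ideals are mutually orthogonal, by invariance of $\kappa$. If all the simple ideals are compact, take $\fs=0$.

Otherwise let $\fs$ be a non-compact simple ideal. A Cartan decomposition provides a non-zero $H\in\fs$ with $\ad H$ diagonalizable over $\R$. Write $\fs=\fs_-\oplus\fs_0\oplus\fs_+$ according to the sign of the eigenvalues. The spaces $\fs_\pm$ are non-zero, since $\ad H$ has trace zero, and they are $\kappa$-isotropic by invariance. A non-zero element of $\R H\oplus\fs_\pm$ acts on $\fs$ non-trivially with real spectrum, so it is not elliptic. By (a) these two subspaces miss $\Omega$, and (b) gives
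\[
\dim\fs_+=\dim\fs_-=1,\qquad \kappa(H,H)>0 .
\]
The two non-zero eigenvalues are then opposite, so $\fs_-+[\fs_-,\fs_+]+\fs_+$ is an ideal of $\fs$. Thus $\dim\fs=3$ and $\fs\cong\sltwo$. The form $\kappa|_\fs$ is a positive multiple of the Killing form.

\subsection{The case where $\fg$ meets $\Omega$ and $\fn$ is not central}\label{twisted}

An element of $\fn$ that is not central in $\fg$ has a non-zero nilpotent adjoint, so it is not elliptic. Such elements are dense in $\fn$ and $\Omega$ is open, so $\fn$ misses $\Omega$. By (b), $\kappa$ is positive semidefinite on $\fn$, and its kernel $\fz$ there is an ideal of $\fg$ of dimension at most $1$. Fact~\ref{definite}, applied to $\fn/\fz$, gives $[\fn,\fn]\subset\fz$. Elliptic elements act trivially on $\fz$, and $\fg\cap\Omega$ spans $\fg$. Hence $\fz$ is central.

\smallskip\noindent\emph{A timelike field in the radical.}
Take $T_0\in\fg\cap\Omega$. By (a) it does not centralize $\fn$, so $Y=[T_0,X]\ne0$ for some $X\in\fn$. Since $\ad T_0$ is semisimple, $[T_0,Y]\neq0$, so $Y\notin\fz$. Therefore
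\[
\kappa(T_0,[X,Y])=\kappa(Y,Y)>0 .
\]
Thus $Z=[X,Y]$ spans $\fz$, and the linear form $\kappa(\cdot,Z)$ is non-zero on $\fg$. It vanishes on $[\fg,\fg]$ because $Z$ is central. As $\fg=\fr+[\fg,\fg]$, some $T\in\fr$ has $\kappa(T,Z)\ne0$. Adding to $T$ a multiple of the isotropic vector $Z$, we obtain
\begin{equation}\label{choice}
T\in\fr,\qquad \kappa(T,Z)\ne0,\qquad \kappa(T,T)<0 .
\end{equation}
In particular $T\in\Omega$. Rescale $Z$ so that $\kappa(T,Z)=1$.

\smallskip\noindent\emph{The ideal $\fs$.}
Since $T$ is elliptic, $\fg$ is the orthogonal direct sum of $\fc=\ker\ad T$ and $V=[T,\fg]$. We have $V\subset\fn$ because $T\in\fr$, and $V\ne0$ by (a). The relations $[\fg,T]=V$, $[\fc,V]\subset V$ and $[V,V]\subset\R Z$ show that
\[
\fs=\R T\oplus V\oplus\R Z
\]
is an ideal. The form $\kappa$ is positive definite on $V$, since $V\cap\fz=0$, and Lorentzian on the plane $\R T\oplus\R Z\subset\fc$. So it is Lorentzian on $\fs$. Invariance gives
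\begin{equation}\label{bracket}
[X,Y]=\kappa([T,X],Y)\,Z\qquad(X,Y\in V).
\end{equation}
The map $\ad T|_V$ is skew-symmetric and invertible. Hence $V$ has an orthogonal basis $X_j,Y_j$ with $[T,X_j]=\lambda_jY_j$ and $[T,Y_j]=-\lambda_jX_j$, where $\lambda_j>0$ and $X_j,Y_j$ have squared length $1/\lambda_j$. By \eqref{bracket}, the only other non-zero brackets are $[X_j,Y_j]=Z$. This is Medina's normal form \cite{Me}.

\smallskip\noindent\emph{Rationality.}
By (a), the closure of $\exp\R T$ in $\Isom(M)$ is a torus $D$, and it preserves $V$. For $W$ in its Lie algebra and $X,Y\in V$,
\[
\kappa([W,X],Y)=\kappa(W,[X,Y])=\kappa(W,Z)\,\kappa([T,X],Y).
\]
So $\ad W|_V$ is a multiple of $\ad T|_V$, and the image of $D$ in $GL(V)$ is a circle. The $\lambda_j$ are therefore commensurable, and $\fs$ is a twisted Heisenberg algebra.

If $\fg$ is the Lie algebra of a closed connected subgroup, the radical of that subgroup is closed and contains $D$. Elements with periodic flow are dense in the Lie algebra of $D$, and \eqref{choice} is an open condition in $\fr$. In this situation \emph{we choose $T$ with periodic flow} before defining $\fs$.

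\subsection{The complement of $\fs$}\label{complement}

Let $\fs\neq0$ be the ideal found in \S\ref{reductive} or \S\ref{twisted}. It is non-degenerate, so $\fg=\fs\oplus\fs^\perp$ is a direct sum of ideals. Let $\ell$ be the isotropic line $\fs_+$ in the first case and $\R Z$ in the second. The subspace $\fs^\perp\oplus\ell$ commutes with a non-elliptic element, namely any non-zero element of $\fs_+$, respectively of $V$. By (a) it misses $\Omega$. By (b), $\kappa$ is positive definite on $\fs^\perp$. Fact~\ref{definite} gives $\fs^\perp=\fk\oplus\fa$.

\subsection{The case where $\fg$ misses $\Omega$}\label{positive}

This case is not needed for Theorems~\ref{main} and~\ref{class}. By (b), $\kappa$ is positive semidefinite on $\fg$. By Fact~\ref{definite} we may assume that its kernel is a line $\R Z$. The same fact, applied to $\fg/\R Z$, shows that a Levi factor $\fk$ is compact and that $[\fg,\fr]\subset\R Z$. By complete reducibility $\fk$ centralizes $\fr$, and so $\fk=[\fk,\fk]$ is orthogonal to $\fr$. If $\fr$ is abelian we are done. Otherwise write its bracket as $\omega(\cdot,\cdot)Z$.

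If $Z$ is central, let $\fa$ be a complement of $\R Z$ in $\ker\omega$. If not, choose $X\in\fr$ with $[X,Z]=Z$, and let $\fa$ be the $\omega$-orthogonal of the plane $\R X\oplus\R Z$. The Jacobi identity then gives $[X,[\fa,\fa]]=0$, so $[\fa,\fa]=0$.

In both cases $\fa$ is central and $\kappa$ is positive definite on it. Its orthogonal $\fs$ in $\fr$ is an ideal containing $Z$. It is a Heisenberg algebra in the first case and $\aff$ in the second. This proves Theorem~\ref{alg}.\qed

\begin{remark}
Zeghib also states this decomposition for an abstract connected non-compact Lie group with an invariant form $\kappa$. Call $X$ \emph{unbounded} if $\exp\R X$ is not precompact. His condition $(*)$ asks that $\kappa$ be positive semidefinite, with kernel of dimension at most $1$, on every subspace in which unbounded elements are dense. We do not need this version, but the same proof gives it, with $\Omega=\{T:\kappa(T,T)<0\}$.

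Indeed, the bounded elements of an abelian subalgebra form a subspace. So $(*)$ applies to the centralizer of an unbounded element, and everything commuting with an element of $\Omega$ is bounded. This replaces (a). In \S\S\ref{reductive}--\ref{complement}, (b) was applied only inside such centralizers, or to subspaces in which non-elliptic elements are dense.

For \S\ref{positive} it remains to see that the kernel $\fj$ of $\kappa$ has dimension at most $1$. Fix an unbounded $X$. Condition $(*)$ for $\fn$, or for $\fn+\R X$ if $\fn$ is central, shows that the nilradical $\fj\cap\fn$ of $\fj$ has dimension at most $1$. By $(*)$, $\fj$ contains no copy of $\aff$. Hence $\fj$ centralizes its nilradical, is reductive, and has $[\fj,\fj]$ compact semisimple. Finally $(*)$ for $\R X+[\fj,\fj]$ gives $[\fj,\fj]=0$.
\end{remark}

\section{Proof of the geometric theorems}

\subsection{Causal character of the orbits}\label{causal}

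Let $G$ be a closed connected subgroup whose Lie algebra meets $\Omega$. By Section~\ref{sec:alg}, either we are in case (iii) or $\fg=\fk\oplus\fa$. In the latter case $G$ is compact modulo its centre, and its centre is compact by (a), so $G$ is compact. Part (1) of Theorem~\ref{geo} now follows from (b) and the identity $\nabla_ZZ=-\frac12\operatorname{grad}\langle Z,Z\rangle$ for Killing fields.

\subsection{Local freeness}

We prove part (2) by a pointwise argument in the spirit of \cite{AS}. The algebra $\fu=[\fs,\fs]$ is $\sltwo$ or $V\oplus\R Z$. It is spanned by elements acting nilpotently on $\fg$, so (c) gives
\begin{equation}\label{skew}
q_x([W,X],Y)=q_x(W,[X,Y])\qquad(X\in\fu,\ \ W,Y\in\fg).
\end{equation}
For $\sltwo$ this implies $q_x|_\fs=f(x)\kappa$ for some function $f$.

In the twisted case put $f(x)=q_x(T,Z)$, and apply \eqref{skew} with $W=T$ and $X\in V$. Taking $Y=T$ gives $q_x(V,T)=0$. Taking $Y\in\fu$ gives $q_x=f(x)\kappa$ on $V\times\fu$, by \eqref{bracket}. The field $Z$ is null, by (b) applied to $\fn$. Hence, for some function $b$,
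\[
q_x|_\fs=f(x)\,\kappa+b(x)\,\kappa(\cdot,Z)^2 .
\]
So invariance under $\fu$ forces invariance under $\fs$, as was observed in \cite{Gu}.

In both cases $q_x|_\fu=f(x)\kappa$, and it remains to show that $f>0$. We have $f\ge0$, because $\fu$ contains a vector outside $\Omega$ on which $\kappa$ is positive: $H$, or any non-zero element of $V$.

Suppose $f(x)=0$. Then $\fu(x)\subset T_xM$ is totally isotropic, so the fields of $\fu$ vanishing at $x$ form a subalgebra of codimension at most $1$. Such a subalgebra contains a non-zero $\kappa$-isotropic vector. In $\sltwo$ it contains a Borel subalgebra. In the Heisenberg algebra it contains $Z$, since no complement of $\R Z$ is a subalgebra. This vector is a null field vanishing at $x$, contrary to Lemma~\ref{null}. Theorem~\ref{geo} is proved.\qed

\subsection{Homogeneous manifolds: the orthogonal}\label{orth}

From now on $M$ is homogeneous and $G=\Isom^0(M)$ is non-compact. Since $G$ is transitive, $\fg$ meets $\Omega$. By \S\ref{causal} we are in case (iii). Let $S$ be the connected normal subgroup with Lie algebra $\fs$, with its own Lie group topology. Let $\fz$ be the centre of $\fs$, which is $0$ or $\R Z$.

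The adjoint action on the direct factor $\fs$ gives a surjection $\pi\colon G\to\Int(\fs)$ onto the adjoint group. This group is $\PSL$, or a group $S^1\ltimes V$ of Euclidean motions of $V$. Since $\fs$ meets $\Omega$, the kernel of $\pi$ is compact by (a), and so $\pi$ is proper. Let $K$ be the identity component of this kernel. It commutes with $S$ and has Lie algebra $\fs^\perp\oplus\fz$, so $G=SK$.

Let $\cO$ be the distribution orthogonal to the $S$-orbits. By Theorem~\ref{geo} it is spacelike and $T_yM=\fs(y)\oplus\cO_y$. We claim that
\begin{equation}\label{tangent}
T_y(Ky)=\cO_y\oplus\fz(y).
\end{equation}
By \eqref{skew}, a field centralizing $\fs$ is everywhere orthogonal to $[\fu,\fs]=\fu$. So $T_y(Ky)\subset\fu(y)^\perp=\cO_y\oplus\fz(y)$. Equality holds because $T_y(Ky)$ contains $\fz(y)$ and, together with $\fs(y)$, spans $T_yM$.

Let $L$ be a $K$-orbit. Give it the Riemannian metric that agrees with the metric of $M$ on $\cO$ and, in the twisted case, makes $Z$ a unit vector orthogonal to $\cO$. Since $G$ preserves $\cO$ and $Z$, every element of $G$ preserving $L$ acts on it isometrically. In particular $L$ is a compact homogeneous Riemannian manifold. Put
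\[
\Lambda=\{s\in S:\ sL=L\},\qquad \rho\colon\Lambda\to\Isom(L),\quad \rho(s)=s|_L .
\]
The group $\Lambda$ is closed in $S$. By \eqref{tangent} and local freeness, its identity component is $\Lambda^0=\exp\fz$. We fix an embedding of the compact Lie group $\Isom(L)$ in a unitary group $U(N)$.

The stabilizer of $L$ in $G$ is the closed subgroup $\Lambda K$. As $\pi$ is proper, $\Delta=\pi(\Lambda)=\pi(\Lambda K)$ is closed. It is countable because $\pi$ kills $\Lambda^0$, so it is discrete. The natural surjection $M\to\Int(\fs)/\Delta$ is equivariant and proper. Hence $\Delta$ is a lattice, and it is cocompact exactly when $M$ is compact.

\subsection{The centre of $S$}\label{centre}

We use two classical results on lattices.

\begin{fact}\label{lattices}\leavevmode
\begin{enumerate}
\item[(1)] \textup{(Bieberbach; see \cite[Ch.~VIII]{Ra}.)} A discrete group of motions of a Euclidean space $V$ with finite covolume contains translations spanning $V$.
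\item[(2)] \textup{(The Euler number of a hyperbolic surface; see \cite{Mi}.)} A cocompact lattice of $\PSL$ contains a closed orientable surface group of some genus $h\ge2$. Any lifts to $\SLt$ of its standard generators satisfy $\prod_i[a_i,b_i]=z^{\pm(2h-2)}$, where $z$ generates the infinite cyclic centre.
\end{enumerate}
\end{fact}

In the twisted case, (1) shows that $\Delta$ is cocompact, so $M$ is compact.

Assume now, in either case, that $M$ is compact. Let $\widetilde\Lambda$ be the preimage of $\Lambda$ in the universal cover $\widetilde S$. Then \emph{some central element $c\ne1$ of $\widetilde S$ is a product of commutators of $\widetilde\Lambda$}. For $\sltwo$ this is (2). In the twisted case, (1) gives $X,Y\in V$ with $[X,Y]\neq0$ whose translations lie in $\Delta$. Their lifts to $\widetilde\Lambda$ differ from $\exp X$ and $\exp Y$ by central elements, so they have commutator $c=\exp[X,Y]\in\exp\R Z$.

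Let $\widetilde\Lambda$ act on $\mathbf C^N$ through $\rho$. It preserves each eigenspace of $c$, so $c$ has determinant $1$ on each of them. The eigenvalues of $c$ are therefore roots of unity, and $c^k$ acts trivially on $L$ for some $k\ge1$. Its image in $G$ is central and $G$ is transitive, so $c^k$ acts trivially on $M$.

For $\sltwo$ this says that $S$ is a finite cover of $\PSL$.

In the twisted case it says that $\exp\R Z$ is a circle. We chose $T$ periodic, so $T$ and $Z$ generate a $2$-torus. Write this torus as $\exp\R T'\times\exp\R Z$, with $T'\in T+\R Z$ generating a circle. The covering homomorphism $\exp\R T'\ltimes He_d\to S$ is injective on this torus, which contains the centre of the source. So it is an isomorphism, and $S$ is a twisted Heisenberg group.

Finally, whether or not $M$ is compact, $S$ is closed in $G$ if and only if its centre $S\cap\ker\pi$ is compact. If $S$ is closed, this follows from the compactness of $\ker\pi$. Conversely, if the centre is compact then $\pi|_S$ is proper, and hence so is the inclusion $S\to G$. This proves (i) and (ii) of Theorem~\ref{main}.

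\subsection{Structure}

The group $S$ permutes the $K$-orbits transitively. Hence
\[
p\colon S\times L\to M,\qquad p(s,y)=sy,
\]
is onto, and its fibres are the orbits of the free and proper action $(s,y)\mapsto(s\gamma^{-1},\rho(\gamma)y)$ of $\Lambda$.

As $K$ centralizes $\fs$, the form $q_y|_\fs$ does not depend on $y\in L$. By Theorem~\ref{geo} it defines a bi-invariant Lorentz metric on $S$. At $(1,y)$ the differential of $p$ is $(X,v)\mapsto X(y)+v$, which maps $\fs\oplus\cO_y$ isometrically onto $T_yM$. By $S$-equivariance, $dp$ maps $TS\oplus\cO$ isometrically onto $TM$ at every point. By \eqref{tangent}, $TS\oplus\cO$ is complementary to the $\Lambda^0$-orbits. Thus
\[
\widetilde M=(S\times L)/\Lambda^0\longrightarrow(S\times L)/\Lambda=M
\]
is an isometric covering.

For $\sltwo$, the group $\Lambda^0$ is trivial and $TL=\cO$. This gives Theorem~\ref{class}(i).

In the twisted case $\Lambda^0$ is the central circle, and $\widetilde M=S\times_{S^1}L$. The circle acts locally freely on $L$, so it has a non-zero weight in $\mathbf C^N$. The determinant on the corresponding weight space is a character $\chi\colon\Lambda\to U(1)$ that is non-trivial on $\Lambda^0$. Its kernel $\Gamma_0$ is therefore discrete, and $\Lambda=\Gamma_0\Lambda^0$. The space $S/\Lambda=G/\Lambda K$ is an image of the compact manifold $M$, so $\Gamma_0$ is a cocompact lattice of $S$. We get $M=\widetilde M/\Gamma$, where the graph $\Gamma$ of $\rho|_{\Gamma_0}$ acts with finite kernel $\Gamma_0\cap\Lambda^0$. The group $K$ is transitive on $L$ and commutes with $\rho(\Lambda)$. This gives Theorem~\ref{class}(ii).

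Lastly, $M$ is geodesically complete in the first case, by the product description, and compact in the second. So every Killing field is complete \cite[Ch.~9]{ON}, and $\fg=\fs\oplus\fs^\perp$ is the algebra of all Killing fields. Theorems~\ref{main} and~\ref{class} are proved.\qed

\section{Limits of the statement}\label{examples}

The following examples justify Remark~\ref{adjust}. They play no part in the proof.

\begin{example}[Non-compactness of $\Isom(M)$ is not enough]
A hyperbolic matrix in $SL(2,\mathbf Z)$ preserves a flat Lorentz metric on $\R^2/\mathbf Z^2$. The isometry group is non-compact, but its identity component is the torus itself.
\end{example}

\begin{example}[$S$ need not be cocompact in $\Isom(M)$]
Let $S$ be a twisted Heisenberg group with the metric of the introduction, where $T$ and $Z$ have period $2\pi$. Let $P$ be its metric product with a circle generated by a unit vector $A$ of period $2\pi$. The linear map fixing the Heisenberg algebra and sending
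\[
T\mapsto T+2A-2Z,\qquad A\mapsto A-2Z
\]
preserves the bracket, the metric and the period lattice. It integrates to an isometric automorphism of $P$ fixing $He_d$ pointwise. For a lattice $\Gamma\subset He_d$, it descends to an isometry of $M=P/\Gamma$.

This isometry covers the map $(\theta,a)\mapsto(\theta,a+2\theta)$ of the torus $P/He_d$, so it has infinite order on $H_1(M)$. Thus $\Isom(M)$ has infinitely many components, and no connected subgroup is cocompact in it. (Proposition 4.1 of the preprint \cite{PZ}, which would exclude such an $M$, therefore needs amending.)
\end{example}

\begin{example}[The covering can be infinite]
Let $z$ generate the centre of $\SLt$, and let $\zeta\in U(1)$ have infinite order. The group $P=(\SLt\times U(1))/\langle(z,\zeta)\rangle$ is a central extension of $\PSL$ by $U(1)$, and it has a bi-invariant Lorentz metric. A non-uniform lattice of $\PSL$ that is a free group lifts to a lattice $F\subset P$. Then $M=P/F$ is homogeneous of finite volume.

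The circle $U(1)$ acts freely on $M$ and $z$ acts as $\zeta^{-1}$, so $\SLt$ acts faithfully. By Theorem~\ref{alg}, $\isom$ contains only one copy of $\sltwo$. Hence $\Isom(M)$ contains no finite cover of $\PSL$ as a Lie subgroup.
\end{example}

\end{document}
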